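# A short proof that homologous surfaces in a simply connected 4-manifold are concordant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sunukjian proved that two homologous surfaces of the same genus in a simply connected 4-manifold are concordant, both smoothly and topologically. We give a short proof that uses no spin structures, no bordism groups, and neither the Lickorish–Wallace theorem nor Kaplan's refinement of it. They are replaced by one elementary lemma about two curves on a surface.

## 1. Introduction

Let $X$ be a 4-manifold and let $I=[0,1]$. Surfaces in $X$ are closed, connected, oriented, and contained in the interior. A *cobordism* from $\Sigma_0$ to $\Sigma_1$ is a compact, oriented, properly embedded 3-manifold $Y\subset \operatorname{int}X\times I$ with oriented boundary $\Sigma_1\times\{1\}-\Sigma_0\times\{0\}$. It is a *concordance* if $Y\cong\Sigma_0\times I$.

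**Theorem** (Sunukjian [S, Theorem 6.1]). *Let $X$ be a compact, simply connected, smooth (respectively topological) 4-manifold, possibly with boundary. Two smooth (respectively locally flat) surfaces in $X$ are smoothly (respectively locally flatly) concordant if and only if they have the same genus and the same class in $H_2(X;\mathbb Z)$.*

The conditions are clearly necessary, so we prove only sufficiency. Compactness of $X$ is implicit in [S]. The appendix, which is not part of the proof, shows that it cannot simply be dropped.

### Previous proofs

Kervaire [Ke] proved the case of spheres in $S^4$, and Blanlœil and Saeki [BS] treated all surfaces in $S^4$. Sunukjian [S] proved the theorem above. Miller [M] reproved a special case in $S^2\times S^2$ using Gabai's light bulb theorem. In 2026 Hellsten [H] extended Sunukjian's method to non-orientable surfaces and to surfaces with boundary.

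The only general proofs I know are those of [S] and [H]. They start with any cobordism $Y$, add tubes to simplify the fundamental group of its complement, and then turn $Y$ into a product by Dehn surgeries inside $X\times I$. The difficulty is that in general only half of the framings of a knot in $Y$ can be used for such a surgery. They deal with this in two steps.

1. They construct a spin (or $\mathrm{Pin}^-$) structure on $Y$ that records usable framings on all knots at once. This step is delicate: [H] corrects an error in the statement and proof of [S, Proposition 5.1]. In [S] there is also a separate argument for the case where $w_2$ does not vanish on $H_2$ of the complement.
2. They invoke a relative form of $\Omega_3^{\mathrm{Spin}}=0$, or Kaplan's theorem [Ka], to reach a product by surgeries compatible with that structure.

### What is new

We remove both steps. Call two framings of a knot *consecutive* if they differ by one full twist. Since $\pi_1SO(3)=\mathbb Z/2$, one of any two consecutive framings is usable. We show that **there is no need to know which one**, because the knot and the two framings can be chosen so that both surgeries simplify $Y$. The precise statement is purely 3-dimensional.

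**Proposition.** *Let $\Sigma_0,\Sigma_1$ be closed connected orientable surfaces of the same genus. Let $\mathcal Y$ be a nonempty family of compact connected orientable 3-manifolds with boundary $\Sigma_0\sqcup\Sigma_1$, taken up to diffeomorphism. Suppose that*

$(*)$ *for every $Y\in\mathcal Y$, every knot in $\operatorname{int}Y$, and every two consecutive framings of that knot, at least one of the two surgered manifolds belongs to $\mathcal Y$.*

*Then $\mathcal Y$ contains $\Sigma_0\times I$.*

No compatibility between the framings on different knots is assumed.

The Proposition is proved in Section 2. The induction on Heegaard genus and intersection number follows Rourke's proof that $\Omega_3=0$ [R], and the cutting and pasting of curves goes back to Lickorish [L]. In those arguments one is free to prescribe the framings. The constructions in Section 3 are the elementary ones from [S], and we prove them here. Section 4 is the standard reduction of the locally flat case to the smooth case, also used in [S] and [H].

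The smooth proof uses only transversality, tubular neighbourhoods, the Pontryagin–Thom construction, the existence of Heegaard splittings, and the cancellation of two handles that meet once.

## 2. Proof of the Proposition

**Lemma 1.** *Let $a,b$ be nonseparating simple closed curves on a closed connected oriented surface $F$, meeting transversely in $n\ge2$ points. Then there is an embedded arc $\delta\subset F\setminus a$, meeting $b$ exactly in its endpoints, such that*

- *$\delta$ leaves $b$ on the left and returns to $b$ from the right, and*
- *the endpoints of $\delta$ lie in different components of $b\setminus a$.*

*Proof.* Call the components of $F\setminus(a\cup b)$ *regions*, and call the $n$ components of $b\setminus a$ *edges*.

Two regions that are adjacent across an arc of $a\setminus b$ touch a common side of $b$, as one sees near an endpoint of that arc. Since $F\setminus b$ is connected, a chain of such adjacencies leads from a region touching the left side of $b$ to a region touching the right side. Let $R$ be the first region in the chain that touches the right side. Then $R$ touches both sides.

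Suppose that $R$ touched only one edge $s$. It would touch $s$ from both sides, so $R\cup s$ would be open and closed in the connected set $F\setminus a$. This would give $b\setminus a=s$, contrary to $n\ge 2$.

Thus $R$ touches both sides of $b$ and at least two edges. It therefore touches one edge from the left and a different edge from the right. Join these two edges by an arc through $R$. ∎

*Proof of the Proposition.* Every $Y\in\mathcal Y$ has a Heegaard splitting $Y=A\cup_F B$, where
$$A=(\Sigma_0\times I)\cup(m\text{ one-handles}),\qquad B=(\Sigma_1\times I)\cup(m\text{ one-handles}).$$
The numbers of handles agree because $\Sigma_0$ and $\Sigma_1$ have the same genus. Choose $Y\in\mathcal Y$ and its splitting with $m$ minimal. If $m=0$, then $Y$ is a product. Suppose that $m>0$.

A *belt* of $A$ is the boundary of the cocore disc of a 1-handle, in any description of $A$ as above. Define belts of $B$ in the same way. Belts are nonseparating in $F$, and a curve isotopic in $F$ to a belt is a belt. So there are belts $a$ of $A$ and $b$ of $B$ that meet transversely in $n\ge1$ points. (If they are disjoint, push one across the other.) Among all such choices of $Y,A,B,a,b$ with the minimal $m$, take one for which $n\geq 1$ is minimal.

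If $n=1$, turn $B$ upside down. The 2-handle attached along $b$ then cancels the 1-handle with belt $a$. This contradicts the minimality of $m$.

So $n\ge2$, and Lemma 1 gives an arc $\delta$. Its endpoints divide $b$ into two arcs, each containing a point of $a$. Closing up these arcs with $\delta$ gives simple closed curves $c$ and $c'$. Since $\delta$ misses $a$, the $n$ points of $a\cap b$ are shared between them, and so
$$1\le|a\cap c|<n,\qquad 1\le |a\cap c'|<n. \tag{1}$$

Let $\Delta\subset B$ be the cocore disc bounded by $b$, and let $V$ be a regular neighbourhood of $\Delta\cup\delta$ in $B$. Since $\delta$ joins the two sides of $\Delta$, the set $V$ is a solid torus with meridian disc $\Delta$. It meets $F$ in a regular neighbourhood of $b\cup\delta$, which is a once-punctured torus. The rest of $\partial V$ is therefore a disc $E$, and
$$B=B_0\cup_E V .$$
Here $B_0$ is obtained from $B$ by cutting along $\Delta$ and then removing a neighbourhood of an arc in the boundary. Hence $B_0$ is $\Sigma_1\times I$ with $m-1$ one-handles.

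The curves $c$ and $c'$ lie on $\partial V\setminus E$, and each runs once around $V$. If we orient them to agree along $\delta$, then $[c]-[c']=\pm[b]$ in $H_1(\partial V)$. They are thus two longitudes of $V$ that differ by a meridian. In other words, *they are consecutive framings of the core of $V$.*

By $(*)$, surgery with one of these framings, say $c$, gives a manifold $Y'\in\mathcal Y$. This surgery replaces $V$ by a solid torus $V'$ in which $c$ bounds a meridian disc. So
$$Y'=A\cup_F B',\qquad B'=B_0\cup_E V'.$$
Now $B'$ is again $\Sigma_1\times I$ with $m$ one-handles, and $c$ is a belt of $B'$. By (1), this contradicts the minimality of $n$. ∎

## 3. The smooth case

We work in a setting that will also cover the locally flat case. Let $X$ be a compact simply connected topological 4-manifold. Let $M$ be $\operatorname{int}X$ with finitely many points removed, and suppose that $M$ has a smooth structure. When $X$ is smooth, take $M=\operatorname{int}X$. Note that $M$ is simply connected, hence orientable, and that $H_2(M)=H_2(X)$.

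Let $\Sigma_0,\Sigma_1\subset M$ be homologous smooth surfaces of the same genus. We construct a smooth concordance in $W=M\times I$.

A *meridian* of a cobordism $Y\subset W$ is a based loop in $W\setminus Y$ that follows a path to a small normal circle of $Y$, goes around that circle, and returns along the path. Call $Y$ *good* if it is connected and $\pi_1(W\setminus Y)$ is generated by one meridian. We show that the good cobordisms form a nonempty family satisfying $(*)$.

**Ambient surgery.** Let $k=1$ or $2$. Suppose that $H=D^k\times D^{4-k}$ is embedded in $\operatorname{int}W$, meets $Y$ exactly in $\partial D^k\times D^{4-k}$, and leaves $Y$ in a normal direction. Replace $\partial D^k\times D^{4-k}$ by $D^k\times\partial D^{4-k}$. Up to rounding corners, this gives a new smooth submanifold $Y'$. Inclusions induce maps
$$\pi_1(W\setminus Y)\ \xleftarrow{\ \cong\ }\ \pi_1\big(W\setminus(Y\cup H)\big)\ \twoheadrightarrow\ \pi_1(W\setminus Y'). \tag{2}$$
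Indeed, up to homotopy, removing $H$ from $W\setminus Y$ is the same as removing its core, which has codimension $5-k\ge3$. Removing $H$ from $W\setminus Y'$ is the same as removing its cocore, which has codimension $k+1\ge2$. So (2) follows from general position. The resulting surjection $\pi_1(W\setminus Y)\to\pi_1(W\setminus Y')$ takes meridians to meridians.

**Lemma 2.** *A good cobordism exists.*

*Proof.* We first find some cobordism, following Thom [T]. Choose a compact codimension-zero submanifold $N\subset M$ that contains both surfaces in its interior and in which they are homologous. The Pontryagin–Thom construction exhibits $\Sigma_i$ as the transverse preimage of a hyperplane under a map $(N,\partial N)\to(\mathbb{CP}^\infty,\mathrm{pt})$. This map classifies the Poincaré dual of $[\Sigma_i]$ in $H^2(N,\partial N)$. The two maps are therefore homotopic relative to $\partial N$. The preimage of the hyperplane under a transverse homotopy is a cobordism $Y$.

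The group $G=\pi_1(W\setminus Y)$ equals $\pi_1((X\times I)\setminus Y)$, since deleting $\partial X\times I$ and finitely many vertical arcs does not affect $\pi_1$. So $G$ is the fundamental group of a compact manifold, namely $X\times I$ minus an open tubular neighbourhood of $Y$. In particular it is finitely generated. Since $W$ is simply connected, $G$ is also generated by meridians: make a null-homotopy of any given loop transverse to $Y$. Hence finitely many meridians $\mu_0,\dots,\mu_r$ generate $G$. Enlarge this list so that it includes a meridian of each component of $Y$.

For each $j\ge1$, the paths defining $\mu_0$ and $\mu_j$ combine to give an arc from $Y$ to $Y$. Perturb these arcs to be disjoint and embedded, with interiors missing $Y$. Thicken each arc to a handle $D^1\times D^3$ attached compatibly with the orientation of $Y$. This is possible because the arc has a normal bundle of rank 4 and the space of 3-frames in $\mathbb R^4$ is connected.

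Surgery along these handles gives a connected cobordism $Y'$. By (2), the $\mu_j$ generate $\pi_1(W\setminus Y')$. Sliding a normal circle along the $j$-th tube shows that $\mu_j=\mu_0^{\pm1}$ in this group. So $Y'$ is good. ∎

**Lemma 3.** *Let $Y$ be a good cobordism and let $K\subset\operatorname{int}Y$ be a knot. Given two consecutive framings of $K$, surgery with at least one of them gives a manifold diffeomorphic to a good cobordism.*

*Proof.* The normal bundle of $Y$ is an oriented plane bundle, so it is trivial over $K$. Push $K$ off $Y$ along a nowhere-zero normal field. Adding a twist to this field multiplies the class of the push-off by a meridian or its inverse. Any meridian generates $\pi_1(W\setminus Y)$, because $Y$ is good. So we can choose the field to make the push-off null-homotopic in $W\setminus Y$.

A generic map of a disc into a 5-manifold is an embedding. Hence $K$ bounds an embedded disc $D\subset\operatorname{int}W$ that leaves $Y$ along this field and satisfies $D\cap Y=K$.

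The normal bundle of $D$ is trivial of rank 3, and along $K$ it contains the normal bundle of $K$ in $Y$. A framing of $K$ thus gives a loop of orthonormal 2-frames in $\mathbb R^3$, that is, a loop in $SO(3)$. One full twist of the framing changes this loop by the generator of $\pi_1SO(3)=\mathbb Z/2$. So one of the two given framings yields a null-homotopic loop, and it extends to a normal 2-frame field on $D$.

Thickening $D$ along this 2-frame field gives a handle $H=D\times D^2$. Ambient surgery along $H$ changes $Y$ by surgery on $K$ with that framing. The result is connected and oriented, with the same oriented boundary as $Y$. It is good by (2). ∎

*Proof of the smooth case.* By Lemmas 2 and 3, the good cobordisms form a nonempty family satisfying $(*)$. By the Proposition, one of them is diffeomorphic to $\Sigma_0\times I$. ∎

## 4. The locally flat case

We use three foundational facts about topological 4-manifolds.

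- **(a)** Two locally flat surfaces can be made transverse by an ambient isotopy applied to one of them [FQ, §9.5].
- **(b)** A locally flat surface has a normal vector bundle, which can be chosen to extend one given near a closed subset [FQ, §9.3].
- **(c)** A compact connected 4-manifold with one interior point removed has a smooth structure extending any given smooth structure on its boundary [FQ, §§8.2, 8.7].

Let $\Sigma_0,\Sigma_1\subset X$ be locally flat, homologous, and of the same genus. An ambient isotopy of $\Sigma_1$ induces a level-preserving homeomorphism of $X\times I$, so it does not affect the existence of a concordance. By (a), we may assume that the two surfaces are transverse.

By (b), choose normal bundles that are standard in charts around the finitely many intersection points. The union of two sufficiently small disc bundles is a plumbing $P$. It has a smooth structure in which both surfaces are smooth.

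Remove one interior point from each component of $X\setminus\operatorname{int}P$, and use (c) to extend the smooth structure of $P$ over what remains. The surfaces now lie smoothly in a manifold $M$ as in Section 3. That section gives a smooth concordance in $M\times I$, which is a locally flat concordance in $X\times I$. This completes the proof of the Theorem. ∎

## Appendix. Compactness cannot be dropped

Compactness was needed only for the finite generation of $G$ in Lemma 2. The introduction of [H] states the classification without assuming $X$ compact, but some finiteness hypothesis is necessary.

**Example.** *There is an open, simply connected, smooth 4-manifold containing two homologous tori that are not concordant.*

*Proof.* Let $Z$ be $S^2\times D^2$ with one orientable 1-handle attached, and let $S=S^2\times\{0\}$. The group $\Phi=\pi_1(Z\setminus S)$ is free on a meridian $\mu$ and a loop $x$ running over the handle. By shrinking $S^2\times D^2$ and rerouting the handle, we get an embedding $e\colon Z\to\operatorname{int}Z$ that fixes $S$ and induces $\mu\mapsto\mu$, $x\mapsto[\mu,x]$ on $\Phi$.

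Let $X=\bigcup_n Z_n$, where each inclusion $Z_n\subset Z_{n+1}$ is a copy of $e$. Since $e$ induces the trivial map on $\pi_1(Z)$, the manifold $X$ is simply connected.

In $Z_0$, let $T_0$ be $S$ with a small unknotted tube added, and let $T_1$ be $S$ with an orientable tube added along $x$. Both tori are homologous to $S$. Put $x_0=x$ and $x_{j+1}=[\mu,x_j]$. Each $x_j$ is nontrivial in $\Phi$, because the centralizer of $\mu$ is $\langle\mu\rangle$.

By van Kampen's theorem, $\pi_1(Z_n\setminus T_0)\cong\Phi$. In $Z_n$, the tube of $T_1$ follows $x_n$. The argument for (2), one dimension lower, gives a surjection $q\colon\Phi\to\pi_1(Z_n\setminus T_1)$. Sliding a meridian along the tube shows that $q$ kills $[\mu,x_n]=x_{n+1}$.

Suppose that $C$ is a concordance from $T_0$ to $T_1$. Being compact, it lies in $\operatorname{int}Z_n\times I$ for some $n$. By the Thom isomorphism and the five lemma, both inclusions $Z_n\setminus T_i\to(Z_n\times I)\setminus C$ induce isomorphisms on integral homology. Stallings' theorem [St] says that such a map induces isomorphisms on the quotients of $\pi_1$ by all finite terms $\gamma_k$ of the lower central series.

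So, for every $k$, the map $q$ induces a surjection from $\Phi/\gamma_k\Phi$ onto a group isomorphic to $\Phi/\gamma_k\Phi$. This surjection is injective, since finitely generated nilpotent groups are Hopfian. Hence $x_{n+1}\in\bigcap_k\gamma_k\Phi$. That intersection is trivial because $\Phi$ is free, and we have a contradiction. ∎
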